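# Multicomponent long-wave–short-wave resonance with unequal transverse velocities: Global solutions, scattering, and persistence of soliton collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the (2+1)-dimensional multicomponent long-wave–short-wave resonance interaction system with arbitrary nonzero transverse velocities and arbitrary nonlinearity coefficients. Its multisoliton theory is confined to equal velocities, the only case that passes the Painlevé test. Without this restriction, we prove that data of any size in a scale-invariant space have a unique global solution. Every finite-energy solution scatters, and the map from incoming to outgoing waves is a real-analytic diffeomorphism. The long wave is bounded for all time by an exponential of the short-wave energy, and an exact solution shows that the exponential is necessary. We also treat data that do not decay transversely. In particular, energy-sharing collisions of bright solitons persist on bounded windows, with a first-order error, when the velocities are detuned.

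## I. INTRODUCTION

A packet of short waves drives a long wave resonantly when its group velocity is close to the phase velocity of the long wave. This long-wave–short-wave resonance interaction (LSRI) was first studied in plasmas [1,2] and for capillary-gravity waves [3,4]. Oikawa, Okamura and Funakoshi obtained a two-dimensional model for a two-layer fluid [5], and Ohta, Maruno and Oikawa derived a version with two short waves [6]. For $M$ short waves $S^{(\ell)}$ and a real long wave $L$, the general system is

$$
i\big(S^{(\ell)}_t+\delta_\ell S^{(\ell)}_y\big)-S^{(\ell)}_{xx}+LS^{(\ell)}=0,\qquad
L_t=2\sum_{\ell=1}^M c_\ell\,\partial_x|S^{(\ell)}|^2. \tag{1}
$$

The real constants $\delta_\ell$ are the transverse velocities, and the real constants $c_\ell$ are the nonlinearity coefficients. We assume $\delta_\ell\ne0$ and call $\iint|S^{(\ell)}|^2dx\,dy$ the energy of a short wave.

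Sakkaravarthi, Kanna, Vijayajayanthi and Lakshmanan [7] found that (1) passes the Painlevé test exactly when $\delta_1=\dots=\delta_M$. In that case they constructed bright $n$-solitons as Gram determinants and identified two types of energy-sharing collision. Mixed, dark and rational solutions are also known [8,9]. All of these are special solutions of the integrable case. Unequal velocities do occur, for instance in the two-layer fluid model of Ref. [10], whose authors report that it seems to have no multisoliton solutions.

Less is known about general data. In one space dimension the initial value problem is well understood [11]. Higher-dimensional systems of this kind were derived by Colin and Lannes, who constructed solutions for a subclass [12], and were simulated by Besse and Lannes [13]. We know of no global existence or scattering theorem for (1) with unequal velocities. The difficulty is that the long-wave equation loses a derivative, there is no dispersion in $y$, and the Hamiltonian is indefinite.

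In this paper we remove both restrictions of Ref. [7], to equal velocities and to special solutions. We show that (1) is globally solvable for all $\delta_\ell\ne0$, all $c_\ell$ and data of any size, and we determine the long-time behaviour of every finite-energy solution.

Our starting point is the bilinear estimate of Ozawa and Tsutsumi for free Schrödinger waves [14]. Hadama [15] recently constructed the propagator for small potentials in $L^2_t\dot H^{-1/2}_x$ and extended that estimate to it. The new step here is nonlinear. We use as a clock the short-wave energy that has crossed a given value of $y$. This clock is bounded, and the long wave obeys a linear inequality with respect to it. The resulting weight is similar in spirit to Alinhac's ghost weight [16].

Section II gives the formulation and the main theorem. Section III bounds the long wave, and Sec. IV proves global existence and scattering. Section V treats bright solitons, and Sec. VI shows that the exponential bound is necessary. Section VII summarizes the results. The linear estimates are proved in the Appendix.

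## II. FORMULATION AND MAIN RESULT

Let $\mathcal H=\dot H^{-1/2}(\mathbb R_x)$, with $\|v\|_{\mathcal H}^2=\int|\xi|^{-1}|\hat v|^2d\xi$. Let $\mathcal B$ be the space of bounded uniformly continuous functions of $x$. We write

$$
L=W(x,y)+N(x,y,t),\qquad W\in L^1(\mathbb R_y;\mathcal B),\quad N(t)\in L^2(\mathbb R_y;\mathcal H),
$$

with $W$ and $N$ real, and denote the norm of $W$ by $\|W\|_1$. The static part $W$ may vanish. It accommodates profiles such as $\mathrm{sech}^2x$, which do not belong to $\mathcal H$. These two norms and the energy are invariant under the scaling $(S,L)\to(\lambda^{3/2}S,\lambda^2L)(\lambda x,\lambda^2y,\lambda^2t)$ of (1).

On the characteristic $y=z+\delta_\ell t$, the function $u(t)=S^{(\ell)}(\cdot,z+\delta_\ell t,t)$ satisfies

$$
u_t=-iu_{xx}+iVu,\qquad V(t)=L(\cdot,z+\delta_\ell t,t). \tag{2}
$$

Put $E(t)=e^{-it\partial_x^2}$ and define the profile $F^{(\ell)}(z,t)=E(-t)u(t)$. Let $U_V(t,s)$ be the propagator of the profile equation $F_t=iE(-t)VE(t)F$.

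For $I=[t_0,t_1]\subset[-\infty,\infty]$, let $\mathcal P(I)=L^2(I;\mathcal H)\times L^1(I;\mathcal B)$. Its elements represent potentials $V=V_1+V_2$. Set

$$
\omega(I)=\int_I\big(\|V_1\|_{\mathcal H}^2+\|V_2\|_\infty\big)dt .
$$

**Proposition 1.**

(a) $U_V$ extends to an entire function of $V\in\mathcal P(I)$, bounded on bounded sets, with values in the norm-continuous operator functions on $I\times I$. It obeys the group law and is unitary for real $V$. It depends only on the sum $V_1+V_2$, and it is the usual propagator if this sum lies in $L^1(I;\mathcal B)$.

(b) For real $V$ and $v\in L^2$, put $G(V,v)=\partial_x|E(t)U_V(t,t_0)v|^2$. There is an absolute constant $C_0$ such that, on every subinterval $I'$,

$$
\int_{I'}\|G\|_{\mathcal H}^2\,dt\le C_0\big(1+\omega(I')\big)\|v\|_2^4. \tag{3}
$$

Moreover, $G(V,v)=Q_V(v,v)$, where $Q_V$ is a sesquilinear form with values in $L^2(I;\mathcal H)$. The map $V\mapsto Q_V$ is entire and bounded on bounded sets. None of the bounds depends on $I$.

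For small $V_1$ and $V_2=0$, the propagator and estimate (3) are due to Hadama [15]. We also need the bounded part and the analytic dependence, so we give a full proof in the Appendix.

Let $\mathcal Z(I)=L^2(\mathbb R_y;C(I;\mathcal H))$, with $\|N\|_{\mathcal Z}^2=\int\sup_{t\in I}\|N(y,t)\|_{\mathcal H}^2dy$. On every characteristic,

$$
\int_I\|N\|_{\mathcal H}^2dt\le|\delta_\ell|^{-1}\|N\|_{\mathcal Z}^2,\qquad
\int_I\|W\|_\infty dt\le|\delta_\ell|^{-1}\|W\|_1. \tag{4}
$$

Thus the potential in (2) belongs to $\mathcal P(I)$. By density it depends continuously on $z$.

A *state* is an element $(F,N)$ of $\mathcal X=L^2(\mathbb R^2)^M\times L^2(\mathbb R_y;\mathcal H)$ with $N$ real. Given a state $(F_0,N_0)$ at time $t_0$ and a real $N\in\mathcal Z(I)$, define

$$
F^{(\ell)}(z,t)=U_V(t,t_0)F_0^{(\ell)}(z),\qquad G_\ell(z,\cdot)=G\big(V,F_0^{(\ell)}(z)\big),
$$

$$
\Phi(N)=N_0+\mathcal JG,\qquad
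(\mathcal JG)(y,t)=2\sum_\ell c_\ell\int_{t_0}^tG_\ell(y-\delta_\ell t',t')\,dt'. \tag{5}
$$

A *solution* is a fixed point of $\Phi$, together with its profiles $F^{(\ell)}$. This is the integral form of (1). Earlier times are handled by the symmetry $(x,y,t,S)\to(-x,-y,-t,\bar S)$. Finally, put

$$
\mathcal E=\sum_\ell|c_\ell|\,\|F_0^{(\ell)}\|_2^2,\qquad
\mu=\sum_\ell\Big|\frac{c_\ell}{\delta_\ell}\Big|\,\|F_0^{(\ell)}\|_2^2 .
$$

**Theorem 1.** Let $\delta_\ell\neq0$ and $c_\ell$ be arbitrary real numbers. For each $t_0\in[-\infty,\infty]$ and each state $(F_0,N_0)$, there is a solution on $[-\infty,\infty]$. It is unique on every subinterval containing $t_0$, and it satisfies

$$
\|N\|_{\mathcal Z}^2\le Ce^{C\mu}\big(\|N_0\|^2+\mathcal E+\|W\|_1\big) \tag{6}
$$

with an absolute constant $C$. The state is continuous in $t\in[-\infty,\infty]$, and the solution depends real-analytically on $(F_0,N_0,W)$.

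In particular, there are states $(F_\pm,N_\pm)$ such that, as $t\to\pm\infty$,

$$
\big\|S^{(\ell)}(t)-e^{-t(i\partial_x^2+\delta_\ell\partial_y)}F^{(\ell)}_\pm\big\|_{L^2(\mathbb R^2)}\to0,\qquad
\|N(t)-N_\pm\|_{L^2_y\mathcal H}\to0 .
$$

The collision map $(F_-,N_-)\mapsto(F_+,N_+)$ is a real-analytic diffeomorphism of $\mathcal X$.

## III. BOUND ON THE LONG WAVE

By unitarity, $m_\ell(z)=\int|S^{(\ell)}(x,z+\delta_\ell t,t)|^2dx$ does not depend on time. Define

$$
q(y,t)=\sum_\ell|c_\ell|m_\ell(y-\delta_\ell t),\qquad
h(y,t)=\int_{-\infty}^tq\,dt'=\sum_\ell h_\ell(y-\delta_\ell t). \tag{7}
$$

Each $h_\ell$ is continuous and monotone, with values between $0$ and $|c_\ell/\delta_\ell|\|F_0^{(\ell)}\|_2^2$. Hence $0\le h\le\mu$, and the total variation of $h$ along any characteristic is at most $\mu$. The function $h$ is the clock described in Sec. I.

For $\varphi\geq0$, a change of variables gives

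$$
\sum_\ell|c_\ell|\int m_\ell(z)\int_I\varphi(z+\delta_\ell t,t)\,dt\,dz=\int\!\!\int_I q\varphi\,dt\,dy. \tag{8}
$$

Consider any family $G_\ell(z,t)$ that vanishes where $m_\ell(z)=0$. Put $\gamma_\ell=\|G_\ell\|_{\mathcal H}/m_\ell$, taken to be zero there. Let $p(y,t)=\sum_\ell|c_\ell|m_\ell\gamma_\ell^2$, with the $\ell$-th term evaluated at $z=y-\delta_\ell t$. Define

$$
P_\kappa(G)=\int\!\!\int_I e^{-2\kappa h}p\,dt\,dy,\qquad
\|N\|_\kappa^2=\int\!\!\int_I qe^{-2\kappa h}\|N\|_{\mathcal H}^2dt\,dy,\qquad
\mu(I)=\sup_y\int_Iq\,dt .
$$

**Lemma 1.** For $\kappa>0$,

$$
\|\mathcal JG\|_\kappa^2\le\frac4{\kappa^2}P_\kappa,\qquad
\|\mathcal JG\|_{\mathcal Z}^2\le\frac4\kappa e^{2\kappa\mu}P_\kappa,\qquad
\|\mathcal JG\|_{\mathcal Z}^2\le4\mu(I)P_0. \tag{9}
$$

*Proof.* Fix $y$. By the Cauchy–Schwarz inequality in $\ell$,

$$
\|\mathcal JG\|_{\mathcal H}\le\nu(t):=2\int_{t_0}^t\sqrt{qp}\,dt'.
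$$

The Cauchy–Schwarz inequality in $t'$ gives the third bound. Since $h_t=q$,

$$
\partial_t\big(e^{-2\kappa h}\nu^2\big)=e^{-2\kappa h}\big(4\nu\sqrt{qp}-2\kappa q\nu^2\big)\le e^{-2\kappa h}\Big(\frac{4p}\kappa-\kappa q\nu^2\Big).
$$

Integration in $t$ and then in $y$ gives the other two bounds. ∎

Now let $G$ be the family in (5). Cut a characteristic into at most $1+\kappa\mu$ pieces, on each of which $\kappa h$ varies by at most $1$. Applying (3) on each piece and using (4), we get

$$
\int_Ie^{-2\kappa h}\gamma_\ell^2dt\le C_0\Big(1+\kappa\mu+\frac{\|W\|_1}{|\delta_\ell|}+e^2\int_Ie^{-2\kappa h}\|N\|_{\mathcal H}^2dt\Big).
$$

Multiply by $|c_\ell|m_\ell(z)$, integrate in $z$ and sum over $\ell$. By (8),

$$
P_\kappa(G)\le C_0\big(B_0+e^2\|N\|_\kappa^2\big),\qquad B_0=(1+\kappa\mu)\mathcal E+\mu\|W\|_1. \tag{10}
$$

Choose $\kappa=\kappa_0:=4e\sqrt{C_0}$. Since $\|N_0\|_\kappa^2\le\|N_0\|^2/(2\kappa)$, Eqs. (9) and (10) give

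$$
\|\Phi(N)\|_{\kappa_0}^2\le\tfrac12R_1^2+\tfrac12\|N\|_{\kappa_0}^2,\qquad
R_1^2:=\frac{2\|N_0\|^2}{\kappa_0}+\frac{B_0}{e^2}.
$$

If $\|N\|_{\kappa_0}\le R_1$, they also give

$$
\|\Phi(N)\|_{\mathcal Z}\le R_2:=\|N_0\|+2e^{\kappa_0\mu}\big[C_0(B_0+e^2R_1^2)/\kappa_0\big]^{1/2}.
$$

Note that $\|N\|_\kappa^2\le\mu\|N\|_{\mathcal Z}^2<\infty$. It follows that the nonempty closed set

$$
\mathcal C=\{N\in\mathcal Z(I)\text{ real}:\ \|N\|_{\kappa_0}\le R_1,\ \|N\|_{\mathcal Z}\le R_2\}
$$

is invariant under $\Phi$ and contains every fixed point. The radii do not depend on $I$. This proves (6) for every solution.

## IV. GLOBAL EXISTENCE AND SCATTERING

Take two elements of $\mathcal C$, with difference $\Delta N$. Let $\Delta G$ and $\Delta\Phi$ be the corresponding differences. By (4), Proposition 1(b) and Cauchy's estimate, on every characteristic

$$
m_\ell^{-2}\int_I\|\Delta G_\ell\|_{\mathcal H}^2dt\le K^2\int_I\|\Delta N\|_{\mathcal H}^2dt. \tag{11}
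$$

The constant $K$ depends only on $R_2$, $\|W\|_1$ and $\min|\delta_\ell|$. We show that $\Phi$ is a contraction on two kinds of interval.

### Case (i): Short intervals

Equations (8), (9) and (11) give

$$
\|\Delta\Phi\|_{\mathcal Z}^2\le4\mu(I)K^2\int\!\!\int_Iq\|\Delta N\|_{\mathcal H}^2dt\,dy\le4\mu(I)^2K^2\|\Delta N\|_{\mathcal Z}^2. \tag{12}
$$

Since each $m_\ell$ is integrable, $\mu(I)\to0$ as $|I|\to0$, uniformly in the position of $I$. Thus $\Phi$ contracts by a factor $1/2$ on all sufficiently short intervals.

### Case (ii): The remote past and future

Let $I\subset[-\infty,-T]$ or $I\subset[T,\infty]$. Here $\mu(I)$ need not be small, because each short wave continues to act on itself. Put $\kappa=6eK$ and $\theta=\kappa^{-1}e^{-2\kappa\mu}$. Choose $z_*$ so that

$$
\sum_\ell|c_\ell/\delta_\ell|\int_{|z|>z_*}m_\ell\,dz\le\theta .
$$

Along the characteristic $y=z+\delta_jt$ we have

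$$
h=\sum_\ell h_\ell\big(z+(\delta_j-\delta_\ell)t\big).
$$

Terms with $\delta_\ell=\delta_j$ are constant. The others converge as $t\to\pm\infty$, uniformly for $|z|\le z_*$. We can therefore choose $T$ so that $\kappa h$ varies by at most $1$ over $I$ on all characteristics with $|z|\le z_*$.

On these characteristics, the weight $e^{-2\kappa h}$ can be inserted on both sides of (11) at the cost of a factor $e^2$. On the others we use $h\ge0$ and (4). With (8), this yields

$$
P_\kappa(\Delta G)\le e^2K^2\|\Delta N\|_*^2,\qquad \|N\|_*^2:=\|N\|_\kappa^2+\theta\|N\|_{\mathcal Z}^2 .
$$

The norm $\|\cdot\|_*$ is equivalent to that of $\mathcal Z$. By (9),

$$
\|\Delta\Phi\|_*^2\le8\kappa^{-2}P_\kappa(\Delta G)\le\tfrac14\|\Delta N\|_*^2 .
$$

### Completion of the proof of Theorem 1

When a solution is restarted at a later time, $m_\ell$, $h$, $\mu$ and $\mathcal E$ are unchanged, and the new long-wave datum has norm at most $R_2$. Hence a single $K$, a single $T$ and a single step length serve for all restarts. The interval $[t_0,\infty]$ is then a finite union of intervals of the two kinds. The contraction principle and the group law give existence and uniqueness. Continuity of the state, including at $t=\pm\infty$, follows by dominated convergence in $z$ and $y$.

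By Proposition 1(b), $G_\ell\in L^1(\mathbb R_z;L^2(I;\mathcal H))$ depends analytically on $(N,F_0,W)$. By Minkowski's inequality, $\mathcal J$ maps this space boundedly into $\mathcal Z(I)$. So $\Phi$ is analytic in all its arguments.

At the fixed point, its derivative in $N$ obeys the estimates of Case (i) or (ii). That derivative therefore has norm at most $1/2$ in an equivalent norm. The implicit function theorem gives analytic dependence on each interval, and hence globally. The backward evolution is the analytic inverse of the forward one. ∎

The collision map also obeys an exact sum rule. By (5), for almost every $y$,

$$
N_+-N_-=\partial_xw,\qquad w=2\sum_\ell c_\ell\int_{\mathbb R}|S^{(\ell)}|^2dt,\qquad
\int w\,dx=2\sum_\ell\frac{c_\ell}{|\delta_\ell|}\|F_-^{(\ell)}\|_2^2 .
$$

If the last sum is nonzero, the integrable function $w$ is not constant in $x$. In particular, when the $c_\ell$ are all positive or all negative, any nonzero short wave of finite energy changes the long wave permanently at almost every $y$.

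## V. BRIGHT SOLITONS AND DETUNED VELOCITIES

### A. Data that do not decay in $y$

Line solitons have infinite energy, but signals travel in $y$ with speed at most $\delta_*=\max|\delta_\ell|$. Call the data $(S_0,L_0)$ *smooth* if, on every strip $|y|\le R$, the function $S_0$ and all its derivatives are square integrable, and $L_0$ and all its derivatives are bounded.

**Theorem 2.** Let $S_0\in L^2_{\rm loc}(\mathbb R_y;L^2_x)^M$ and $L_0\in L^1_{\rm loc}(\mathbb R_y;\mathcal B)+L^2_{\rm loc}(\mathbb R_y;\mathcal H)$, with $L_0$ real. There is exactly one global solution with these data at $t=0$ such that $N\in L^2_{\rm loc}(\mathbb R_y;C([-T,T];\mathcal H))$ for every $T$. In the region $|y|+\delta_*|t|\le R$, it depends only on the data in $|y|\le R$. Smooth data give a $C^\infty$ solution of (1) for all times.

*Proof.* From any point of the region, the line of constant $y$ and the $M$ characteristics lead back to $t=0$ inside the region. Consider two solutions whose data agree for $|y|\le R$. Estimate (12) applies to them with all integrals restricted to the region, and shows in finitely many steps that they agree there. The solutions given by Theorem 1 for truncated data therefore patch together, and the result is unique.

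For smooth data, multiply by a smooth cutoff in $y$ and take $W=L_0$, $N_0=0$. Translations in $(x,y)$ move these data along a $C^\infty$ orbit in the data space. The solution map is analytic and commutes with translations. Hence all $(x,y)$ derivatives of $S$ lie in $C_tL^2$, and all those of $N$ lie in $\mathcal Z$.

Since $\|v\|_2^2\le\|v\|_{\mathcal H}\|v_x\|_{\mathcal H}$, both $S$ and $N$ belong to $C_tH^k(\mathbb R^2)$ for every $k$. Thus $L$ is bounded, the propagators are the usual ones, and (1) holds. The equations then give smoothness in $t$. ∎

Conversely, a classical solution that satisfies these smoothness bounds locally uniformly in $t$ is a fixed point of (5). It is therefore the solution of Theorem 2.

This applies to the bright $n$-solitons of Ref. [7] for a common velocity $\delta$. They have $L=-2\partial_x^2\ln\det(1+AB)$, where

$$
A_{ij}=\frac{e^{\eta_i+\bar\eta_j}}{k_i+\bar k_j},\qquad
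B_{ij}=-\frac{\sum_\ell c_\ell\bar\alpha_i^{(\ell)}\alpha_j^{(\ell)}}{\bar\omega_i+\omega_j},\qquad
\eta_j=k_jx-\frac{ik_j^2+\omega_j}{\delta}y+\omega_jt .
$$

Their short waves are constant linear combinations of the entries of $(1+AB)^{-1}(e^{\eta_j})_j$.

Suppose that the $k_j$ are distinct, $\operatorname{Re}k_j>0$, and $B$ is positive definite. Then $A$ is positive definite and $\det(1+AB)\geq1$. Moreover, $A\to0$ as $x\to-\infty$ and $A^{-1}\to0$ as $x\to+\infty$. So $S$, $L$ and their derivatives decay exponentially in $x$, locally uniformly in $(y,t)$.

The type-I and type-II collisions in Figs. 3 and 5 of Ref. [7] satisfy these conditions. In both, $B_{11}>0$, and $(B_{11}B_{22},|B_{12}|^2)$ is approximately $(2.23,1.77)$ and $(0.0418,0.0381)$, respectively. By Theorem 2, no smooth perturbation of these data can produce a singularity, whatever its size and whatever the nonzero velocities.

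### B. Persistence of collisions

**Theorem 3.** Let $(S,L)$ and $(S',L')$ have the same smooth data, with velocities $\delta_\ell$ and $\delta'_\ell$. Suppose that $|\delta_\ell'-\delta_\ell|\le\varepsilon\le\frac12\min_j|\delta_j|$. For all $R$ and $T$,

$$
\sup_{|t|\le T}\Big(\|S'-S\|_{L^2(|y|\le R;L^2_x)}+\|L'-L\|_{L^2(|y|\le R;\mathcal H)}\Big)\le C\varepsilon ,
$$

where $C$ does not depend on $\varepsilon$ or on the $\delta'_\ell$.

*Proof.* By Theorem 2 we may cut off the data smoothly in $y$. Take $W=L_0$ and $I=[0,T]$, and let $\Phi'$ be the map (5) for the primed velocities.

We have $\partial_yN\in\mathcal Z$ and $\partial_yW\in L^1_y\mathcal B$. By (4), the potentials $L(z+\delta'_\ell t,t)$ and $L(z+\delta_\ell t,t)$ therefore differ by $O(\varepsilon)$ in $\mathcal P(I)$, uniformly in $z$. By Proposition 1(b), this changes $G_\ell(z,\cdot)$ by $O(\varepsilon)m_\ell(z)$ in $L^2(I;\mathcal H)$. Shifting the argument of the smooth function $G_\ell$ in (5) also costs $O(\varepsilon)$. Hence $\|\Phi'(N)-N\|_{\mathcal Z}=O(\varepsilon)$.

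By (6), $N'$ is bounded uniformly in the primed velocities, so (11) holds with a uniform $K$. The $m_\ell$ are bounded, and so is $q$. Put $a(t)=\|N'-N\|^2_{\mathcal Z([0,t])}$. The first inequality in (12), applied to $\Phi'$, gives

$$
a(t)\le C\varepsilon^2+C\int_0^ta(t')\,dt' .
$$

Thus $a(T)=O(\varepsilon^2)$ by Gronwall's lemma. Proposition 1(a) now shows that the profiles differ by $O(\varepsilon)$ in $L^2$. The remaining translation of $S^{(\ell)}$ by $(\delta'_\ell-\delta_\ell)t$ contributes $O(\varepsilon)$. ∎

Now take $(S,L)$ to be one of the $n$-solitons above, and choose the window large enough to contain its collisions. The detuned system then reproduces the energy sharing and the phase shifts in that window, with an error $O(\varepsilon)$ in these norms.

## VI. EXPONENTIAL GROWTH OF THE LONG WAVE

**Theorem 4.** Let $M=1$, $\delta_1=1$, $c_1=-1$ and $W=0$. There are solutions with $\|N_0\|\le1$ and $\mathcal E=\mu$ arbitrarily large such that $\sup_t\|N(t)\|^2\ge be^{\mu}$, where $b>0$ is an absolute constant.

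Thus the factor $e^{C\mu}$ in (6) cannot be replaced by a subexponential function of $\mu$.

*Proof.* We use a family of solutions with arbitrary functions, of the kind found by truncated Painlevé expansions [17]. Let $\phi$ be a Schwartz function of $x$ satisfying $i\phi_y=\phi_{xx}$, and put $\Theta=\int_{-\infty}^x|\phi|^2dx'$. Take a real $\chi\in C_c^\infty(0,s_0)$ with $\int\chi^2=1$, and let $\beta(z)=\int_z^\infty\chi^2$. Set

$$
g=\chi(y-t)\phi,\qquad f=1+\beta(y-t)\Theta,\qquad S=g/f,\qquad L=-2\partial_x^2\ln f .
$$

Using $\Theta_y=-i(\phi_x\bar\phi-\phi\bar\phi_x)$, we obtain the Hirota equations

$$
\big[i(D_t+D_y)-D_x^2\big]g\cdot f=\chi\beta\big[-i\phi\Theta_y+2\phi_x|\phi|^2-\phi\,\partial_x|\phi|^2\big]=0,
$$

$$
D_xD_tf\cdot f=2\chi^2|\phi|^2(f-\beta\Theta)=2|g|^2 .
$$

So $(S,L)$ solves (1). Its energy is

$$
\mu=\int\frac{\chi^2\|\phi\|_2^2}{1+\beta\|\phi\|_2^2}\,dz=\ln\big(1+\|\phi\|_2^2\big).
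$$

For $t\ge0$ the short wave vanishes in $y<0$, so we may replace $L$ by zero there. Then $N=L$ is a solution in the sense of Sec. II on every interval $[0,T]$. Its datum is supported in $0\le y\le s_0$, so $\|N_0\|\le1$ if $s_0$ is small enough for the given $\phi$. In the region $0\le y\le t$ we have $L=-2\partial_x^2\ln(1+\Theta)$.

For $\phi$ we choose the finite-energy Airy beam [18]. With $a>0$,

$$
\bar\phi(-x,y)=\mathrm{Ai}(x-y^2+2iay)\exp\big[(a+iy)x-2ay^2-\tfrac23iy^3+ia^2y\big].
$$

The Airy equation shows that $i\phi_y=\phi_{xx}$. The asymptotics of $\mathrm{Ai}$ give $\|\phi\|_2^2\asymp a^{-1/2}$ as $a\to0$, so $e^\mu\asymp a^{-1/2}$. With $\xi=-x-y^2$,

$$
\Theta=e^{-2ay^2}\int_\xi^\infty|\mathrm{Ai}(\xi'+2iay)|^2e^{2a\xi'}d\xi' .
$$

Let $0\le y\le a^{-1/2}$ and let $\xi$ range over a compact set. As $a\to0$, we have uniformly

$$
\Theta=r\int_\xi^\infty\mathrm{Ai}^2+o(1),\qquad r=e^{-2ay^2}\in[e^{-2},1].
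$$

For large $\xi$ we have $\mathrm{Ai}^4\ll-\mathrm{Ai}\,\mathrm{Ai}'$. Hence $\ln(1+r\int_\xi^\infty\mathrm{Ai}^2)$ is strictly convex on some fixed compact interval, uniformly in $r$.

Pair $L$ with a fixed nonnegative test function of $\xi$ supported in that interval, and integrate by parts twice. For small $a$ this bounds $\|L(y,t)\|_{\mathcal H}$ below by a positive absolute constant whenever $0\le y\le t=a^{-1/2}$. Therefore $\|N(a^{-1/2})\|^2\gtrsim a^{-1/2}\asymp e^\mu$. ∎

## VII. SUMMARY AND CONCLUSIONS

We have solved the initial value problem for the multicomponent LSRI system with arbitrary nonzero transverse velocities and arbitrary nonlinearity coefficients. Neither integrability nor a smallness or sign condition is required. Smooth data never develop singularities. Every finite-energy incoming state produces exactly one outgoing state, and every outgoing state is attained. The long wave can grow exponentially with the short-wave energy, but no faster. The bright-soliton collisions of the integrable case persist under detuning on every bounded window.

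We have not treated a vanishing velocity or the nonzero backgrounds of dark solitons. The scattering statement requires finite energy, so the infinite-time behaviour of detuned line solitons remains open. The best constant in the exponent of (6) is also undetermined.

## APPENDIX: PROOF OF PROPOSITION 1

Call a complex potential $V\in\mathcal P(I)$ *regular* if also $V_1\in L^1(I;H^1)$. Regular potentials are dense, and for them $U_V$ is given by the Dyson series. Put

$$
\mathcal A(t)=E(-t)V(t)E(t),\qquad X(s,t)=\int_s^t\mathcal A,\qquad
Y(s,t)=\iint_{s<t'<t''<t}\mathcal A(t'')\mathcal A(t')\,dt'dt'' .
$$

*The first two Dyson terms.* We claim that, when $\omega=\omega([s,t])\le1$,

$$
\|X(s,t)\|\le C\omega^{1/2},\qquad\|Y(s,t)\|\le C\omega. \tag{A1}
$$

The contribution of $V_2$ to $X$ is at most $\omega$. Terms of $Y$ containing $V_2$ are bounded by $\int\|V_2\|_\infty dt$ times a supremum of first-order terms. So we may assume $V_2=0$. After multiplying $V$ by the indicator of $[s,t]$, we may integrate over all times. By density in $L^2_t\mathcal H\cap L^1_tH^1$, we may take

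$$
V=\iint\tilde V(\xi,\eta)e^{i(\xi x+\eta t)}d\xi\,d\eta,\qquad\tilde V\in C_c^\infty(\{\xi\ne0\}).
$$

Put $Z(\xi,m)=\tilde V(\xi,2m\xi)$, so that $8\pi^2\|Z\|_2^2=\omega$. In Fourier variables, $X$ has kernel $2\pi\tilde V(k'-k,k'^2-k^2)$. Its squared Hilbert–Schmidt norm is $\omega/2$, which proves the first bound.

For the second, take $\hat v,\hat w\in C_c^\infty$ and use $\int_{-\infty}^0e^{i\tau\sigma}d\tau=\pi\delta(\sigma)-i\,\mathrm{p.v.}\,\sigma^{-1}$. Then $\langle(Y-\frac12X^2)v,w\rangle$ equals

$$
-2\pi i\ \mathrm{p.v.}\!\int\frac{d\sigma}\sigma\int\hat v(k-\xi)\overline{\hat w(k+\xi')}\,
\tilde V(\xi,2k\xi-\xi^2+\sigma)\,\tilde V(\xi',2k\xi'+\xi'^2-\sigma)\,dk\,d\xi\,d\xi' .
$$

The substitution $\sigma=2\theta\xi\xi'$ turns this into $-2\pi i\,\mathrm{p.v.}\int\Lambda(\theta)\,d\theta/\theta$, where

$$
\Lambda(\theta)=\int\operatorname{sgn}(\xi\xi')\,\hat v(k-\xi)\overline{\hat w(k+\xi')}\,
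Z\big(\xi,k-\tfrac\xi2+\theta\xi'\big)Z\big(\xi',k+\tfrac{\xi'}2-\theta\xi\big)dk\,d\xi\,d\xi' .
$$

Let $\Pi=\|v\|_2\|w\|_2\|Z\|_2^2$. Apply the Cauchy–Schwarz inequality, grouping $\hat v$ with the first $Z$ and $\hat w$ with the second. Both changes of variables have Jacobian $|\theta|$, so $|\Lambda(\theta)|\le\Pi/|\theta|$. The range $|\theta|\ge\frac12$ thus contributes at most $4\Pi$ to the integral.

For $|\theta|<\frac12$ we use the other grouping. Define

$$
\Psi_1(\zeta,a,b)=\operatorname{sgn}(a)\,\hat v(\zeta-a)Z\big(a,\zeta-\tfrac a2+b\big),
$$

$$
\Psi_2(\zeta,a,b)=\operatorname{sgn}(b)\,\overline{\hat w(\zeta+b)}Z\big(b,\zeta+\tfrac b2-a\big).
$$

Then $\|\Psi_1\|_2\|\Psi_2\|_2=\Pi$. With $1-\theta=e^r$, $\zeta=k-\xi+\xi'$, $a=e^r\xi'$ and $b=\xi$,

$$
\Lambda(\theta)=e^{-r}\int\Psi_1(\zeta,e^{-r}a,e^rb)\,\Psi_2(\zeta,a,b)\,d\zeta\,da\,db .
$$

The dilations $(a,b)\mapsto(e^{-r}a,e^rb)$ induce a strongly continuous unitary group on $L^2(\mathbb R^3)$. By Stone's theorem, $\Lambda=e^{-r}\int e^{ir\lambda}d\nu(\lambda)$ for a complex measure $\nu$ of total variation at most $\Pi$. Furthermore,

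$$
\sup_{\lambda\in\mathbb R}\Big|\mathrm{p.v.}\int_{\ln(1/2)}^{\ln(3/2)}\frac{e^{ir\lambda}}{1-e^r}\,dr\Big|<\infty,
$$

uniformly in the symmetric truncation, because $(1-e^r)^{-1}=-r^{-1}+O(1)$. So the range $|\theta|<\frac12$ contributes at most $C\Pi$. This proves (A1).

*Higher terms.* We use the halving argument of rough path theory [19]. For regular $V$, let $\tilde\omega=\omega+\epsilon\int\|V_1\|_\infty dt$, with $\epsilon>0$ so small that $\tilde\omega(I)\le\omega(I)+1$. Put

$$
\Gamma=1+iX-Y,\qquad
\rho(a)=\sup\{\|U_V(t,s)-\Gamma(s,t)\|:\ s\le t,\ \tilde\omega([s,t])\le a\}.
$$

The Dyson series gives $\rho(a)=O(a^3)$ as $a\to0$, with a constant that depends on $V$.

For $s<r<t$, the term $X$ is additive and $Y(s,t)=Y(r,t)+Y(s,r)+X(r,t)X(s,r)$. By (A1),

$$
\Gamma(r,t)\Gamma(s,r)-\Gamma(s,t)=O(\tilde\omega^{3/2}).
$$

Choose $r$ to halve $\tilde\omega$ and use the group law. For $a\le1$ this gives, with an absolute constant $C$,

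$$
\rho(a)\le2(1+Ca^{1/2})\rho(a/2)+\rho(a/2)^2+Ca^{3/2}.
$$

Since $2\cdot2^{-3/2}<0.8$, there is an absolute $a_0>0$ such that, for $a\le a_0$, the bound $\rho(a)\le10Ca^{3/2}$ passes from $a/2$ to $a$. It holds for very small $a$, and hence for all $a\le a_0$. Subdividing $I$ now gives

$$
\|U_V(t,s)\|\le e^{C(1+\omega(I))}. \tag{A2}
$$

The same bound holds for $t<s$, since $U_V(s,t)=U_{\bar V}(t,s)^*$.

*Analytic extension.* Apply Cauchy's inequality to $\lambda\mapsto U_{\lambda V}$. By (A2), the $n$-th Dyson term is bounded by $C_RR^{-n}\|V\|_{\mathcal P}^n$ for every $R>0$. By polarization, each term extends continuously to $\mathcal P(I)$, and the series converges uniformly on bounded sets. Norm continuity, the group law and unitarity pass to the limit.

On a bounded interval, smooth Fourier cutoffs of $V$ in $x$ are regular and converge to $V$ in $\mathcal P$. Their propagators depend only on $V_1+V_2$. If this sum lies in $L^1_t\mathcal B$, the cutoffs converge to it in that space as well. This proves (a).

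*The density estimate.* Let $V$ be real and $u(t)=E(t)U_V(t,t_0)v$. For a regular test potential $V^\sharp\in L^2(I;\mathcal H)$, Duhamel's formula gives

$$
\int_I\!\int V^\sharp|u|^2dx\,dt=-i\Big\langle U_V(t_0,t_1)\,\partial_\lambda U_{V+\lambda V^\sharp}(t_1,t_0)\big|_{\lambda=0}v,\ v\Big\rangle .
$$

This holds first for regular $V$, and then for all real $V$ by continuity.

By (a), the right side is a bounded linear functional of $V^\sharp\in L^2(I;\mathcal H)$. It comes from a sesquilinear form in $v$ that is entire in $V$ and bounded on bounded sets. Duality and the identity $\|\partial_x|u|^2\|_{\mathcal H}=\||u|^2\|_{\dot H^{1/2}}$ now define $Q_V$ with the stated properties.

If $\omega(I)\le1$, its norm is bounded by an absolute constant. In general, cut $I'$ into at most $1+\omega(I')$ such intervals, and use $\|u(t)\|_2=\|v\|_2$ on each. Adding the squared bounds gives (3). ∎

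## REFERENCES

[1] V. E. Zakharov, Sov. Phys. JETP **35**, 908 (1972).

[2] N. Yajima and M. Oikawa, Prog. Theor. Phys. **56**, 1719 (1976).

[3] D. J. Benney, Stud. Appl. Math. **56**, 81 (1977).

[4] V. D. Djordjevic and L. G. Redekopp, J. Fluid Mech. **79**, 703 (1977).

[5] M. Oikawa, M. Okamura, and M. Funakoshi, J. Phys. Soc. Jpn. **58**, 4416 (1989).

[6] Y. Ohta, K. Maruno, and M. Oikawa, J. Phys. A **40**, 7659 (2007).

[7] K. Sakkaravarthi, T. Kanna, M. Vijayajayanthi, and M. Lakshmanan, arXiv:1412.3201 (2014).

[8] T. Kanna, M. Vijayajayanthi, and M. Lakshmanan, arXiv:1212.0097.

[9] J. Chen, Y. Chen, B.-F. Feng, and K. Maruno, arXiv:1502.02759 and arXiv:1411.7106.

[10] K. Maruno, Y. Ohta, and M. Oikawa, arXiv:0812.4591.

[11] J. Ginibre, Y. Tsutsumi, and G. Velo, J. Funct. Anal. **151**, 384 (1997).

[12] T. Colin and D. Lannes, Duke Math. J. **107**, 351 (2001).

[13] C. Besse and D. Lannes, Eur. J. Mech. B Fluids **20**, 627 (2001).

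[14] T. Ozawa and Y. Tsutsumi, Differential Integral Equations **11**, 201 (1998).

[15] S. Hadama, *Small-data $L^2$ theory for the intermediate NLS and the Calogero–Moser derivative NLS*, arXiv:2608.01138 (2026); see also arXiv:2603.28055.

[16] S. Alinhac, Invent. Math. **145**, 597 (2001).

[17] R. Radha, C. Senthil Kumar, M. Lakshmanan, and C. R. Gilson, J. Phys. A **42**, 102002 (2009).

[18] G. A. Siviloglou and D. N. Christodoulides, Opt. Lett. **32**, 979 (2007).

[19] T. J. Lyons, Rev. Mat. Iberoam. **14**, 215 (1998); A. M. Davie, Appl. Math. Res. Express, abm009 (2008).
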